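\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Mixed moments via Heine's identity]{Mixed moments and logarithmic derivatives of unitary characteristic polynomials via Heine's identity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bailey, Bettin, Blower, Conrey, Prokhorov, Rubinstein and Snaith \cite{BBB} proved two asymptotic formulae for averages over $U(N)$: one for the mixed moments of the characteristic polynomial and its derivative, and one for the moments of the logarithmic derivative close to the unit circle. We give short proofs of both, including the error terms. The only fact used about random matrices is Heine's identity.
\end{abstract}

\maketitle

\section{Introduction}

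Averages of characteristic polynomials over the unitary group, and of their derivatives, serve as models for mean values of the Riemann zeta function. Two such averages are evaluated asymptotically in \cite{BBB}, by differentiating multiple contour integrals that come from the ratios theorem \cite{CFZ}. In this note both results are read off from a Toeplitz determinant. In Section \ref{sect:1} we treat the mixed moments, where the determinant is a minor of a triangular matrix with an explicit inverse. In Section \ref{sect:2} we treat the logarithmic derivative, where the matrix is so close to the identity that only its trace matters. Section \ref{sect:lemma} shows that the leading coefficient of the mixed moments is not zero, and Section \ref{sect:comparison} checks both theorems against exact formulae.

For $X\in U(N)$ with eigenvalues $e^{i\theta_1},\dots,e^{i\theta_N}$, write $z_n=e^{-i\theta_n}$. In the notation of \cite{BBB},
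\begin{equation}\label{eq:def}
\Lambda_X(s)=\prod_{n=1}^N(1-sz_n),\qquad
Z_X(s)=e^{-\pi iN/2}e^{i\sum_n\theta_n/2}s^{-N/2}\Lambda_X(s),
\end{equation}
and $dX_N$ is Haar probability measure. We write $\lambda$ for the uniform probability measure on the unit circle $\T$, and $\hat g_n=\int_\T g(z)z^{-n}\,d\lambda$.

Several routes to the mixed moments are known. They were first studied by Hughes \cite{Hughes}, and the contour integral method of \cite{BBB} is that of Conrey, Rubinstein and Snaith \cite{CRS}. Dehaye \cite{Dehaye}, building on Bump and Gamburd \cite{BG}, used Schur functions. Snape \cite{Snape} has recently developed that approach, and obtains finite $N$ determinants from the Jacobi--Trudi formula and a Taylor expansion in several variables. Winn \cite{Winn} expressed the generating function of the moments as a $K\times K$ determinant of Laguerre polynomials, by passing to a Cauchy ensemble, then to a Laguerre ensemble, and then applying a formula of Br\'ezin and Hikami. Basor et al.\ \cite{Basor} put Winn's determinant into a Hankel form, related it to Painlev\'e V, and found its limit. The finite $N$ formula in Section \ref{sect:1} is Winn's, and our contribution is to reach it in two lines. The second of those lines is an identity of Baxter and Schmidt \cite{BS}, which also equates the two Jacobi--Trudi determinants of a rectangular partition. It applies directly to the generating function because $\exp(-tz/(1-z))$ is bounded and holomorphic in the unit disc for $t\ge0$. No shifted moments, symmetric functions or auxiliary ensembles are then needed.

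For the logarithmic derivative, the proof in \cite{BBB} rests on a long analysis of $2K\times2K$ determinants. Ge \cite{Ge} found a second proof, which shows that the main term comes from a single eigenvalue near $1$. It separates near eigenvalues from distant ones, and controls the latter by a moment bound \cite{GeCUE} deduced from the ratios theorem. Ge's theorem covers all real exponents greater than $1$, which we do not attempt, but it does not give a rate of convergence. Our main term is the same one-eigenvalue integral, and the expansion that produces it is the usual Fredholm expansion. The simplification comes from estimating the other terms through Fourier coefficients, which bounds all of them at once.

These are the two theorems of \cite{BBB}. In the first, $I_\nu$ is the modified Bessel function.

\begin{theorem}\label{thm:1}
Fix integers $K\ge M\ge0$. As $N\to\infty$,
\begin{multline*}
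\int_{U(N)}|Z_X'(1)|^{2K-2M}|Z_X(1)|^{2M}dX_N=(-1)^{K(K-1)/2+K-M}N^{K^2+2K-2M}\\
\times\Big(\frac{d}{dx}\Big)^{2K-2M}\Big(e^{-x/2}x^{-K^2/2}\det_{K\times K}\big(I_{i+j-1}(2\sqrt x)\big)\Big)\Big|_{x=0}\big(1+O(\tfrac1N)\big).
\end{multline*}
\end{theorem}

The Painlev\'e form of this result is \eqref{eq:painleve} below.

\begin{theorem}\label{thm:2}
Fix an integer $K\ge1$, let $\Re\alpha>0$, and put $a=N\Re\alpha$. As $a\to0$, uniformly in $N\geq 1$,
\[
\int_{U(N)}\Big|\frac{\Lambda_X'}{\Lambda_X}(e^{-\alpha})\Big|^{2K}dX_N
=\binom{2K-2}{K-1}\frac{N^{2K}}{(2a)^{2K-1}}\big(1+O(a)\big).
\]
\end{theorem}

In \cite{BBB} the parameter is written $a=N\alpha$. By rotation invariance the left side depends only on $\Re\alpha$, so for non-real $\alpha$ the formula has to be read as above.

We start from two classical identities.

\begin{theorem}[Heine; see \cite{BD}]\label{thm:heine}
If $g$ is continuous on $\T$, then
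\[
\int_{U(N)}\prod_{n=1}^Ng(z_n)\,dX_N=\det(\hat g_{i-j})_{0\le i,j<N}.
\]
\end{theorem}

This follows from Weyl's density $\frac1{N!}|\det(z_n^{j-1})|^2$ by expanding the determinant and its conjugate and integrating term by term.

\begin{theorem}[Jacobi; see {\cite[Theorem 2.1]{BW}}]\label{thm:jacobi}
Let $B$ be an invertible matrix, and let $B[P,Q]$ be its submatrix with rows in $P$ and columns in $Q$, where $|P|=|Q|$. Then
\[
\det B[P,Q]=(-1)^{\sum_{p\in P}p+\sum_{q\in Q}q}\,\det B\,\det\big(B^{-1}[Q^c,P^c]\big).
\]
\end{theorem}

\section{Proof of Theorem \ref{thm:1}}\label{sect:1}

The case $K=0$ is trivial, so let $K\ge1$ and put $h=K-M$. The real part of $z/(1-z)$ equals $-\frac12$ on $\T\setminus\{1\}$ and exceeds $-\frac12$ inside the disc. In particular
\[
Y:=\frac1N\frac{Z_X'}{Z_X}(1)=-\frac12-\frac1N\sum_{n=1}^N\frac{z_n}{1-z_n},
\]
which is defined almost everywhere, is purely imaginary. For real $x$ let
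\[
F_N(x)=N^{-K^2}\int_{U(N)}|Z_X(1)|^{2K}e^{xY}dX_N.
\]
Since $|Z_X(1)|^{2K}|Y|^m$ is bounded on $U(N)$ for $0\le m\le2K$, we may differentiate under the integral sign, and
\begin{equation}\label{eq:moment}
\int_{U(N)}|Z_X'(1)|^{2h}|Z_X(1)|^{2K-2h}dX_N=(-1)^hN^{K^2+2h}F_N^{(2h)}(0).
\end{equation}
This derivative can be taken from the right, so it is enough to compute $F_N(x)$ for $x\ge0$.

Put $t=x/N\ge0$ and, for $|z|<1$,
\[
\phi(z)=(1-z)^{2K}e^{-tz/(1-z)}=\sum_nb_nz^n,\qquad\frac1{\phi(z)}=\sum_nc_nz^n,
\]
with $b_n=c_n=0$ for $n<0$. The exponential has modulus at most $e^{t/2}$, so $\phi$ extends continuously to the closed disc and $\hat\phi_n=b_n$. The matrix $B=(b_{i-j})_{0\le i,j<N+K}$ is triangular with unit diagonal, and its inverse is $(c_{i-j})$. On $\T$ we have $|1-z|^{2K}=(-z)^{-K}(1-z)^{2K}$. Heine's identity, followed by Jacobi's with $P=\{K,\dots,N+K-1\}$ and $Q=\{0,\dots,N-1\}$, therefore gives
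\begin{equation}\label{eq:winn}
\begin{split}
N^{K^2}e^{x/2}F_N(x)&=\int_{U(N)}\prod_{n=1}^N(-z_n)^{-K}\phi(z_n)\,dX_N
=(-1)^{KN}\det(b_{K+i-j})_{0\le i,j<N}\\
&=\det(c_{N+i-j})_{0\le i,j<K}.
\end{split}
\end{equation}
(As $c_n$ is the Laguerre polynomial $L_n^{(2K-1)}(-t)$, this is Winn's formula.)

Reverse the order of the $K$ rows, at the cost of the sign $\epsilon=(-1)^{K(K-1)/2}$. The result is the matrix, in the basis $1,z,\dots,z^{K-1}$, of the bilinear form
\[
\langle p,q\rangle=[z^{N+K-1}]\,\frac{p(z)q(z)}{\phi(z)},
\]
where $[z^n]$ extracts a Taylor coefficient. The change to the basis $(1-z)^{K-i}$, $1\le i\le K$, has determinant $\pm1$, so it preserves the determinant of the form. The new entries are
\[
[z^{N+K-1}]\sum_{m\ge0}\frac{t^m}{m!}\frac{z^m}{(1-z)^{m+i+j}}
=\sum_{m\ge0}\frac{t^m}{m!}\binom{N+K+i+j-2}{m+i+j-1}.
\]
Dividing row $i$ by $N^i$ and column $j$ by $N^{j-1}$ removes the factor $N^{K^2}$, and leaves
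\begin{equation}\label{eq:FN}
F_N(x)=\epsilon\,e^{-x/2}\det_{1\le i,j\le K}\Bigg(\sum_{m\ge0}\frac{x^m}{m!\,N^{m+i+j-1}}\binom{N+K+i+j-2}{m+i+j-1}\Bigg)\qquad(x\ge0).
\end{equation}
Compare this with the entire function
\begin{equation}\label{eq:F}
\begin{split}
F(x)&:=\epsilon\,e^{-x/2}\det_{1\le i,j\le K}\Bigg(\sum_{m\ge0}\frac{x^m}{m!\,(m+i+j-1)!}\Bigg)\\
&\phantom{:}=\epsilon\,e^{-x/2}x^{-K^2/2}\det_{K\times K}\big(I_{i+j-1}(2\sqrt x)\big),
\end{split}
\end{equation}
where we used the series $I_\nu(2\sqrt x)=x^{\nu/2}\sum_mx^m/(m!(m+\nu)!)$. For fixed $d$ and $n$ we have $N^{-n}\binom{N+d}{n}=1/n!+O(1/N)$, and only the terms with $m\le2h$ affect a derivative of order $2h$ at $0$. Hence
\begin{equation}\label{eq:additive}
F_N^{(2h)}(0)=F^{(2h)}(0)+O(1/N).
\end{equation}
To write the error as a factor $1+O(1/N)$ we need the following fact, which is implicit in \cite{BBB} and is proved in Section \ref{sect:lemma}.

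\begin{lemma}\label{lem:nonzero}
$F^{(2h)}(0)\ne0$ for $h=0,1,\dots,K$.
\end{lemma}

Theorem \ref{thm:1} now follows from \eqref{eq:moment}, \eqref{eq:F} and \eqref{eq:additive}.\qed

\medskip
The passage to Painlev\'e functions is the same substitution as in \cite{BBB}. Forrester and Witte \cite{FW} showed that the Bessel determinant \eqref{eq:F} satisfies
\[
F(x)=\prod_{j=0}^{K-1}\frac{j!}{(j+K)!}\,\exp\Big(\frac x2-\int_0^{4x}\big(\sigma(s)+K^2\big)\frac{ds}s\Big),
\]
where $\sigma(s)=-K^2+s/8+O(s^2)$ is a solution of the $\sigma$-Painlev\'e III$'$ equation
\[
(s\sigma'')^2+\sigma'(4\sigma'-1)(\sigma-s\sigma')-K^2/16=0.
\]
So the moment in Theorem \ref{thm:1} also equals
\begin{equation}\label{eq:painleve}
(-1)^hN^{K^2+2h}\prod_{j=0}^{K-1}\frac{j!}{(j+K)!}\,\Big(\frac d{dx}\Big)^{2h}\exp\Big(\frac x2-\int_0^{4x}\big(\sigma(s)+K^2\big)\frac{ds}s\Big)\Big|_{x=0}\big(1+O(\tfrac1N)\big).
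\end{equation}

\section{Proof of Theorem \ref{thm:2}}\label{sect:2}

By rotation invariance we may take $\alpha=a/N$ real, and we may assume $\alpha\le1$. Put $r=e^{-\alpha}$ and
\[
f(z)=\frac{\alpha z}{1-rz}=\alpha\sum_{n\ge1}r^{n-1}z^n,\qquad
S=\sum_{n=1}^Nf(z_n)=-\alpha\frac{\Lambda_X'}{\Lambda_X}(r).
\]
Since $1-r\ge\alpha/2$, we have on $\T$
\begin{equation}\label{eq:f}
|f|\le2,\qquad|\hat f_n|\le\alpha,\qquad\int_\T|f|^2d\lambda=\frac{\alpha^2}{1-r^2}\le2\alpha.
\end{equation}
For $u,v\in\T$ let $g=e^{uf+v\bar f}-1$. The first bound in \eqref{eq:f} gives $g=uf+v\bar f+O(|f|^2)$. The other two then give
\[
|\hat g_n|\le C\alpha\qquad\text{for every }n\in\mathbb Z,
\]
with an absolute constant $C$.

Let $G=(\hat g_{i-j})_{0\le i,j<N}$. Then $\det(\mathrm{Id}+G)$ is the sum of the principal minors of $G$. Those of order $0$ and $1$ contribute $1+N\hat g_0$. If $a\le1/(2C)$, the rest contribute at most
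\[
\sum_{l\ge2}\binom Nl\,l!\,(C\alpha)^l\le\sum_{l\ge2}(Ca)^l\le2C^2a^2
\]
in absolute value. Thus, by Heine's identity,
\[
\int_{U(N)}e^{uS+v\bar S}dX_N=\det(\mathrm{Id}+G)=1+N\int_\T\big(e^{uf+v\bar f}-1\big)d\lambda+O(a^2),
\]
uniformly in $u$, $v$ and $N$. Multiply by $K!^2(uv)^{-K}$ and average over $u,v\in\T$ to get
\begin{equation}\label{eq:one}
\int_{U(N)}|S|^{2K}dX_N=N\int_\T|f|^{2K}d\lambda+O(a^2).
\end{equation}

In the last integral substitute $z=(w+r)/(1+rw)$. Then $1-rz=(1-r^2)/(1+rw)$ and $d\lambda(z)=(1-r^2)|1+rw|^{-2}d\lambda(w)$, so
\[
\int_\T\frac{d\lambda(z)}{|1-rz|^{2K}}=\frac1{(1-r^2)^{2K-1}}\int_\T|1+rw|^{2K-2}d\lambda(w)
=\binom{2K-2}{K-1}\frac{1+O(\alpha)}{(2\alpha)^{2K-1}},
\]
because $|1+w|^{2K-2}=w^{1-K}(1+w)^{2K-2}$ has constant term $\binom{2K-2}{K-1}$. Dividing \eqref{eq:one} by $\alpha^{2K}$, we obtain
\[
\int_{U(N)}\Big|\frac{\Lambda_X'}{\Lambda_X}(e^{-\alpha})\Big|^{2K}dX_N
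=\binom{2K-2}{K-1}\frac{N^{2K}}{(2a)^{2K-1}}\big(1+O(\alpha)\big)+O\Big(\frac{N^{2K}}{a^{2K-2}}\Big).
\]
As $\alpha\le a$, this is Theorem \ref{thm:2}.\qed

\section{Proof of Lemma \ref{lem:nonzero}}\label{sect:lemma}

First let $h=0$. Multiplying row $i$ of the matrix $(1/(i+j-1)!)$ by $(i+K-1)!$ turns its $j$th column into a monic polynomial in $i$ of degree $K-j$. Vandermonde's formula then gives $F(0)=\prod_{j=0}^{K-1}j!/(j+K)!>0$.

Now suppose that $F^{(2h)}(0)=0$ for some $1\le h\le K$, and fix $x\ge0$. We have $|e^{xY}-1|\le x|Y|$. So H\"older's inequality for the measure $N^{-K^2}|Z_X(1)|^{2K}dX_N$, together with \eqref{eq:additive}, gives
\[
|F_N(x)-F_N(0)|\le x\,F_N(0)^{1-1/(2h)}\,|F_N^{(2h)}(0)|^{1/(2h)}\longrightarrow0\qquad(N\to\infty).
\]
Also $F_N(x)\to F(x)$, by dominated convergence in \eqref{eq:FN}, since $N^{-n}\binom{N+d}n\le2^n/n!$ for $N\ge d\ge0$. Hence $F(x)=F(0)>0$ for all $x\ge0$. But each series in \eqref{eq:F} is at most $\sum_mx^m/m!^2\le e^{2\sqrt x}$, so $|F(x)|\le K!\,e^{-x/2+2K\sqrt x}\to0$ as $x\to\infty$. This is a contradiction.\qed

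\section{Comparison with exact formulae for $K=1$}\label{sect:comparison}

For $K=1$ and $M=0$, equations \eqref{eq:moment} and \eqref{eq:FN} give
\[
\int_{U(N)}|Z_X'(1)|^2dX_N=-\frac{N^2}4\binom{N+1}1+N\binom{N+1}2-\binom{N+1}3=\frac{N(N+1)(N+2)}{12},
\]
in agreement with the leading coefficient $1/12$ found by Hughes \cite{Hughes}.

For the logarithmic derivative, the traces $\operatorname{Tr}X^n$, $n\ge1$, are orthogonal with mean square $\min(n,N)$; see \cite{DE}. Hence, with $r=e^{-a/N}$,
\[
\int_{U(N)}\Big|\frac{\Lambda_X'}{\Lambda_X}(r)\Big|^2dX_N=\sum_{n\ge1}\min(n,N)\,r^{2n-2}=\frac{1-r^{2N}}{(1-r^2)^2}
=\frac{N^2}{2a}\Big(1-a+\frac{2a}N+O(a^2)\Big).
\]
This agrees with Theorem \ref{thm:2}, and shows that its relative error $O(a)$ cannot be improved when $K=1$.

\end{document}
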